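# Global existence and sharp decay for the Westervelt–Pennes drug-delivery system with fractional damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Careaga, Nikolić and Said-Houari proved that the Westervelt–Pennes–concentration system with nonlocal acoustic damping is well posed on $[0,T]$, for data whose admissible size depends on $T$. They left global existence, long-time behaviour and heterogeneous media open. We prove small-data global existence for a class of kernels that contains the Abel, exponential and Mittag-Leffler kernels. For the Abel kernel of any order $\alpha\in(0,1)$, we lower the regularity of the pressure–temperature data from $H^3\times H^2\times H^3$ to $H^2\times H^{1/(2-\alpha)}\times L^\infty$, and we allow discontinuous media and non-decaying sources. When the sources die out, the pressure decays like $t^{-\alpha}$ and the temperature like $t^{-2-2\alpha}$, with explicit limit profiles.

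## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\le3$, be bounded and open. Let $A=-\Delta$ be the Dirichlet Laplacian, with first eigenvalue $\lambda_1$. The model of [1] for the pressure $p$, excess temperature $\theta$ and drug concentration $c$ is

$$(a(\theta)-h(\theta)p)\,p_{tt}+n(\theta)Ap+A(K*p_t)=h(\theta)p_t^2+f_p,\tag{1a}$$

$$\theta_t+\kappa A\theta+w(\theta)\theta=g(\theta)p_t^2+f_\theta,\tag{1b}$$

$$c_t+\nabla\cdot(v(p,\nabla p)c)-\nabla\cdot(D(p,\theta)\nabla c)=f_c,\tag{1c}$$

with zero Dirichlet conditions and $(p,p_t,\theta,c)(0)=(p_0,p_1,\theta_0,c_0)$. Here $*$ is convolution over $(0,t)$. In the notation of [1], $a=1/b$, $h=2k/b$, $n=q/b$, $w=\nu\omega_{\rm b}$, and $g$ is a positive multiple of $b/q^2$. Our solutions stay near $\theta=0$, so we regard these coefficients as extended to all of $\mathbb R$. The main example is the Abel kernel $K(t)=t^{-\alpha}/\Gamma(1-\alpha)$, for which $K*p_t$ is the Caputo derivative.

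### Previous results

The best result I know for (1) is [1, Theorem 2.1]. It fixes $T<\infty$ and assumes

$$\int_0^t(K*y)\,y\ \ge\ C_K\int_0^t|K*y|^2\qquad(t<T).\tag{2}$$

It gives a unique solution on $[0,T]$ when $(p_0,p_1,\theta_0)$ is small in $H^3\times H^2\times H^3$, with boundary compatibility, and $f_p,f_\theta$ are small in $H^1(0,T;H_0^1)$. The smallness threshold depends on $T$. The authors note that the nonlocal damping might be too weak for global existence.

Finite-time results for the isothermal equation are in [2–4]; see [5] for Neumann control. Lehner and Meliani [6] prove local existence for a first-order formulation with completely monotone kernels.

Global results are known for strong damping, $K=\delta_0$, both for the Westervelt equation [7–9] and for Westervelt–Pennes systems [10, 11]. For fractional damping, Meliani and Said-Houari [12] prove global existence for a Jordan–Moore–Gibson–Thompson equation with a gradient nonlinearity and constrained initial data. They leave the Westervelt nonlinearity open.

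### What is new

1. **Theorem 1** gives global existence, with one smallness threshold for all times. It also needs one derivative less of $\theta_0$ than [1].
2. **Theorem 2** treats the Abel kernel with much rougher data, bounded measurable media, arbitrary bounded open sets and persistent sources.
3. **Theorem 3** determines the exact long-time behaviour for the Abel kernel.

For the Abel kernel, all three are, to my knowledge, new even for the isothermal equation. We do not treat Neumann or absorbing boundary conditions.

The use of kernel positivity to obtain dissipation goes back to Nohel and Shea [13] and to nonlinear viscoelasticity [14]. Theorem 2 uses the parabolic approach to Volterra equations of Prüss [15] and Zacher [16]. The estimates we need for the memory equation are proved below.

## 2. Results

Write $V_s=D(A^{s/2})$, with norm $\|\cdot\|_s$ and inner product $(\cdot,\cdot)_s$. We drop the index when $s=0$. If $\partial\Omega\in C^2$, then $V_2=H^2\cap H_0^1$ and $V_3\subset W^{2,6}\subset W^{1,\infty}$. The space $V_3$ contains the space $H^3_\diamondsuit$ of [1], and equals it if $\partial\Omega\in C^3$. We abbreviate Bochner spaces as $L^rV_s$. Constants in $\lesssim$ do not depend on time or on the data, unless stated otherwise.

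Let $a_0,n_0,w_0,g_0$ be the values of the coefficients at $\theta=0$. We always assume

$$\kappa>0,\qquad \inf a_0>0,\qquad\inf n_0>0,\qquad\inf w_0>-\kappa\lambda_1 .$$

The last condition holds for any nonnegative perfusion rate. Put $B=\kappa A+w_0$. Gaussian domination of the heat kernel and the spectral gap give $\mu>0$ such that

$$\|e^{-tB}\|_{L^r\to L^\infty}\lesssim t^{-3/(2r)}e^{-\mu t}\qquad(1\le r\le\infty).\tag{3}$$

This holds on every bounded open set. Taking $B=A$ gives $V_s\subset L^\infty$ for $s>3/2$. Interpolation gives $V_s\subset L^{6/(3-2s)}$ for $0\le s\le1$.

With $m=a(\theta)-h(\theta)p$, equations (1a) and (1b) become

$$\begin{aligned}\mathcal Lp:=a_0p_{tt}+n_0Ap+A(K*p_t)&=F:=(a_0-m)p_{tt}+(n_0-n(\theta))Ap+h(\theta)p_t^2+f_p,\\ \theta_t+B\theta&=G:=g(\theta)p_t^2+(w_0-w(\theta))\theta+f_\theta.\end{aligned}\tag{4}$$

### General kernels

Let $K=\beta\delta_0+K_0$ with $\beta\ge0$ and $K_0\in L^1_{\rm loc}[0,\infty)$. For the Abel kernel, (2) cannot hold uniformly in $T$, as $y=1$ shows. We therefore filter out low frequencies. Define

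$$\mathsf Jy=e^{-t}*y,\qquad \mathsf Hy=y-\mathsf Jy=(\mathsf Jy)_t .$$

Our hypothesis is that, for some $c_K>0$, all $T>0$ and all $y\in L^2(0,T)$,

$$\int_0^T(K*y)\,y\,dt\ \ge\ c_K\int_0^T\big(|\mathsf{JH}y|^2+|K*\mathsf Hy|^2\big)\,dt.\tag{K}$$

**Lemma 1.** *Condition (K) holds in each of the following cases.*

*(i) $K_0$ is completely monotone, and either $\beta>0$ or $K_0$ is nonconstant. This includes $\delta_0$ and all Abel and exponential kernels.*

*(ii) $K$ is a positive multiple of the Mittag-Leffler kernel $t^{\nu-1}E_{\gamma,\nu}(-(t/\tau)^\gamma)$, with $\gamma,\nu\in(0,1]$ and $\tau>0$.*

**Theorem 1.** *Let $\partial\Omega\in C^2$, let $a,h,n,w,g\in C^2(\mathbb R)$, and assume (K). There are $\varepsilon_*,C>0$ such that the following holds whenever*

$$\varepsilon:=\|p_0\|_3+\|p_1\|_2+\|\theta_0\|_2+\|f_p\|_{H^1(\mathbb R_+;V_1)}+\|f_\theta\|_{L^2(\mathbb R_+;V_1)\cap H^1(\mathbb R_+;L^2)}\le\varepsilon_* .$$

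*(a) Equations (1a), (1b) have a solution on $[0,\infty)$ with*

$$\|p\|_{L^\infty V_3}+\|p_t\|_{L^\infty V_2\cap L^2V_2}+\|p_{tt}\|_{L^2V_1}+\|\theta\|_{L^\infty V_2\cap L^2V_3}+\|\theta_t\|_{L^2V_1}\le C\varepsilon.\tag{5}$$

*On each $[0,T]$, it is the only solution for which these norms are finite.*

*(b) As $t\to\infty$, $\theta\to0$ in $V_2$ and $p_t\to0$ in $V_s$ for $s<2$. If $K_0(t)\to0$ and $K_0'\in L^1(1,\infty)$, then also $p\to0$ in $V_s$ for $s<3$.*

*(c) We have $K*p_t\in L^2_{\rm loc}([0,\infty);V_3)$. If $\theta_0\in V_3$ and $f_\theta\in H^1(\mathbb R_+;V_1)$, then $\theta\in L^\infty V_3$, $\theta_t\in L^2V_2$ and $\min(1,t)^{1/2}\theta_t\in L^\infty V_2$.*

Part (c) recovers the solution class of [1]. Some hypothesis beyond (2) is needed for (5), since the undamped case $K=0$ satisfies (2).

### The Abel kernel

Fix $\alpha\in(0,1)$, set $\sigma_*=1/(2-\alpha)$, and fix $\sigma$ with $1/2<\sigma<\min(\sigma_*,3/4)$. For $I_j=(j,j+1)$, $j\ge0$, define

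$$\begin{aligned}N_0(p;j)&=\|p\|_{L^2(I_j;V_2)}+\|p\|_{L^\infty(I_j;V_{1+\sigma})},\\ N_1(p;j)&=\|p_t\|_{L^2(I_j;V_1)}+\|p_t\|_{L^\infty(I_j;V_\sigma)},\\ N_2(p;j)&=\|p_{tt}\|_{L^2(I_j;L^2)},\\ f_j&=\|f_p\|_{L^2(I_j;L^2)}+\|f_\theta\|_{L^\infty(I_j;L^2)}.\end{aligned}$$

Let $\mathcal W_T$ be the set of $p\in H^2(0,T;L^2)$ with $p,\,K*p_t\in L^2(0,T;V_2)$. In the next theorem, a solution on $[0,T]$ is a pair $(p,\theta)\in\mathcal W_T\times L^\infty((0,T)\times\Omega)$ with the given initial data that satisfies (1a) almost everywhere and the heat equation in (4) in Duhamel form.

**Theorem 2.** *Let $\Omega$ be any bounded open set and $K$ the Abel kernel. Let $a,h,n,w,g$ be bounded functions of $(x,\theta)$, measurable in $x$ and uniformly Lipschitz in $\theta$. There are $\varepsilon_*,C>0$ such that, if*

$$\varepsilon:=\|p_0\|_2+\|p_1\|_{\sigma_*}+\|\theta_0\|_{L^\infty}+\sup_jf_j\le\varepsilon_*,$$

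*then (1a), (1b) have a global solution. It is unique on every $[0,T]$, and*

$$\sup_{i,j}N_i(p;j)+\|\theta\|_{L^\infty(\mathbb R_+\times\Omega)}\le C\varepsilon .$$

**Theorem 3.** *In Theorem 2, with $\varepsilon_*$ decreased if necessary, suppose also that $f_j=o(j^{-2-2\alpha})$. Put*

$$P=\frac1{\Gamma(1-\alpha)}A^{-1}\big(n_0^{-1}Ap_0\big).$$

*Then, as $t\to\infty$,*

$$\|p(t)-t^{-\alpha}P\|_{1+\sigma}=O(t^{-2\alpha}),\qquad \|p_t(t)+\alpha t^{-1-\alpha}P\|_\sigma=O(t^{-1-2\alpha}),$$

$$t^{2+2\alpha}\theta(t)\longrightarrow\alpha^2B^{-1}(g_0P^2)\quad\text{in }L^\infty(\Omega).$$

If $p_0\ne0$ and $g_0>0$, the limit profiles are nonzero, so all three decay rates are exact. In a homogeneous medium, $P=p_0/(n_0\Gamma(1-\alpha))$: the tail reproduces the initial pressure. In particular, if $\alpha\le1/2$ and $p_0\neq0$, then $p\notin L^2(\mathbb R_+;L^2)$. The proof of Theorem 1 must therefore work without square integrability of $p$ in time.

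### The concentration

Assume $D=D_0(x)+D_1(p,\theta)$, where $D_0$ is bounded, $D_0\xi\cdot\xi\ge d_0|\xi|^2$ with $d_0>0$, and $D_1$ is continuous with $D_1(0,0)=0$. Assume that $v$ is Borel and $|v(z)|\lesssim1+|z|$. This covers the setting of [1].

**Corollary 4.** *Let $\partial\Omega\in C^2$, and let $(p,\theta)$ be given by Theorem 1 or 2, with $\varepsilon_*$ small enough. For every $c_0\in L^2$ and $f_c\in L^1_{\rm loc}([0,\infty);L^2)$, equation (1c) has a unique weak solution $c\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);V_1)$. If $v$ is continuous at $0$, then*

$$\|c(t)\|\le e^{-d_0\lambda_1t/2}\|c_0\|+\int_0^te^{-d_0\lambda_1(t-s)/2}\|f_c(s)\|\,ds,$$

*and $\|c\|_{L^2(\mathbb R_+;V_1)}\lesssim\|c_0\|+\|f_c\|_{L^1(\mathbb R_+;L^2)}$.*

## 3. Proof of Lemma 1

These kernels have absolutely convergent Laplace transforms for $\operatorname{Re}z>0$. It suffices to show that, in this half-plane,

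$$\operatorname{Re}\hat K(z)\gtrsim\frac{|z|^2}{|1+z|^2}\Big(\frac1{|1+z|^2}+|\hat K(z)|^2\Big).\tag{6}$$

Indeed, $\mathsf J$ and $\mathsf H$ have symbols $1/(1+z)$ and $z/(1+z)$. Extend $y$ by zero and apply Plancherel's theorem on the line $\operatorname{Re}z=\eta$. This gives (K) with the weight $e^{-2\eta t}$, and we let $\eta\downarrow0$.

**(i)** By Bernstein's theorem, $K_0(t)=\int_{[0,\infty)}e^{-st}d\varrho(s)$ with $\varrho\geq0$ and $\int(1+s)^{-1}d\varrho<\infty$. Hence

$$\operatorname{Re}\hat K(z)\ge Q(z):=\beta+\int\frac{s}{|s+z|^2}\,d\varrho(s)\gtrsim\frac1{|1+z|^2}.$$

The last step uses $|s+z|\le(1+s)|1+z|$ and $\beta+\varrho((0,\infty))>0$. By the Cauchy–Schwarz inequality,

$$|\hat K(z)|\le\beta+\frac{\varrho([0,1])}{|z|}+\Big(\int_{s>1}\frac{d\varrho}s\Big)^{1/2}Q(z)^{1/2}.$$

These two bounds give (6).

**(ii)** Up to a positive factor, $W:=1/\hat K=z^\nu+\tau^{-\gamma}z^{\nu-\gamma}$, and (6) reads

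$$\operatorname{Re}W\gtrsim\frac{|z|^2}{|1+z|^2}\Big(\frac{|W|^2}{|1+z|^2}+1\Big).$$

Since $|\nu-\gamma|<1$, we have $\operatorname{Re}W\gtrsim|z|^{\nu-\gamma}$. If $\nu<1$, we also have $\operatorname{Re}W\gtrsim|z|^\nu$. For $|z|\ge1$, the left side is therefore bounded below, while the right side is bounded above. For $|z|\le1$, the right side is $\lesssim|z|^{2+2(\nu-\gamma)}+|z|^2\lesssim|z|^{\nu-\gamma}$. ∎

## 4. Proof of Theorem 1

Let $\Pi$ be the projection onto the first $N$ eigenfunctions of $A$. Apply $\Pi$ to (1a), (1b) and the initial data, and seek $p,\theta$ in its range. While $m\ge a_0/2$, the mass matrix is invertible. We then have a finite-dimensional Volterra integro-differential system with locally Lipschitz nonlinearities. Picard iteration gives a solution, which continues as long as $(p,p_t,\theta)$ stays bounded and $m\ge a_0/2$. Steps 1–3 estimate this solution uniformly in $N$ and $T$. All time norms there are over $(0,T)$.

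Set $\phi=\mathsf Jp_t$ and $\chi=\mathsf J\phi_t=\mathsf{JH}p_t$. Then $\phi(0)=\chi(0)=0$, and

$$p_t=\phi_t+\phi,\quad \phi_t=\chi_t+\chi,\quad \mathsf Hp=\phi+e^{-t}\Pi p_0,\quad \mathsf Hp_{tt}=\phi_{tt}+e^{-t}\Pi p_1.\tag{7}$$

The operators $\mathsf J$ and $\mathsf H$ have norm at most $2$ on every $L^r(0,T)$.

Let $Y=Y(T)$ be the sum of $\varepsilon$, the left side of (5), and $\|\phi\|_{L^2V_3}$. Put

$$\mathcal E=\|p\|_{L^\infty V_3}+\|p_t\|_{L^\infty V_2},\qquad \mathcal D=\|\chi\|_{L^2V_3}+\|K*\phi_t\|_{L^2V_3}.$$

The definitions and (7) give

$$\|\phi\|_{L^\infty V_3}+\|\phi_t\|_{L^\infty V_2}+\|\chi\|_{L^\infty V_2}\lesssim\mathcal E .$$

Assume $Y\le Y_0\le1$, where $Y_0$ is so small that $m\ge a_0/2$ and $n(\theta)\ge n_0/2$. We use that $H^2$ is an algebra and that functions in $W^{1,6}$ act boundedly on $V_1$ by multiplication.

### Step 1. The temperature

The chain rule gives

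$$\begin{aligned}\|G-f_\theta\|_1&\lesssim\|p_t\|_2^2+\|\theta\|_2^2,\\ \|(G-f_\theta)_t\|&\lesssim\big(\|p_t\|_2+\|\theta\|_2\big)\big(\|p_{tt}\|+\|\theta_t\|\big).\end{aligned}$$

Hence $\|G\|_{L^2V_1}+\|G_t\|_{L^2L^2}\lesssim\varepsilon+Y^2$.

The operator $B$ commutes with $A$ and is comparable to it. So the usual energy estimate for $y_t+By=f$ holds uniformly in $T$:

$$\|y\|_{L^\infty V_{s+1}\cap L^2V_{s+2}}+\|y_t\|_{L^2V_s}\lesssim\|y(0)\|_{s+1}+\|f\|_{L^2V_s}.\tag{8}$$

With $s=1$, this yields

$$\|\theta\|_{L^\infty V_2\cap L^2V_3}+\|\theta_t\|_{L^2V_1}\lesssim\varepsilon+Y^2.\tag{9}$$

Differentiating Duhamel's formula gives

$$\theta_t=e^{-tB}\Pi\big(G(0)-B\theta_0\big)+\int_0^te^{-(t-s)B}\Pi G_t(s)\,ds.\tag{10}$$

By (3) with $r=2$, the first term is $O(\varepsilon)$ in $L^1L^\infty$. By (8) with $s=0$, the second is $O(Y)$ in $L^2V_2\subset L^2L^\infty$. Therefore, for every scalar function $\xi\ge0$,

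$$\int_0^T\|\theta_t\|_{L^\infty}\,\xi\,dt\lesssim Y\big(\|\xi\|_{L^\infty}+\|\xi\|_{L^2}\big).\tag{11}$$

### Step 2. The acoustic energy

Write $u=Ap$, $\psi=A\phi$ and $\tilde n=n(\theta)-n_0$. Test (1a) with $A^2p_t$. The functions $p_t,p_{tt},u,u_t,f_p$ vanish on $\partial\Omega$, so integration by parts gives

$$\frac12\frac d{dt}\Big[(mu_t,u_t)+n_0\|\nabla u\|^2\Big]+(K*p_t,p_t)_3=\mathcal R_1+\mathcal R_2+\mathcal R_3,\tag{12}$$

where

$$\begin{aligned}\mathcal R_1&=\Big(\tfrac12m_tu_t+2\nabla m\cdot\nabla p_{tt}+p_{tt}\Delta m+\nabla\tilde n\cdot\nabla u+u\Delta\tilde n+A(h(\theta)p_t^2),\ u_t\Big),\\ \mathcal R_2&=(\nabla f_p,\nabla u_t),\qquad\qquad \mathcal R_3=-(\tilde n\nabla u,\nabla u_t).\end{aligned}$$

The chain rule and $V_3\subset W^{2,6}\subset W^{1,\infty}$ give

$$\begin{aligned}\|\nabla m\|_{L^\infty}+\|\Delta m\|_{L^3}&\lesssim\|\theta\|_3+\|p\|_3,\\ \|\nabla\tilde n\|_{L^\infty}+\|\Delta\tilde n\|_{L^3}&\lesssim\|\theta\|_3,\\ \|m_t\|_{L^\infty}&\lesssim\|\theta_t\|_{L^\infty}+\|p_t\|_2 .\end{aligned}$$

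Consequently,

$$|\mathcal R_1|\lesssim\Big[\big(\|\theta_t\|_{L^\infty}+\|p_t\|_2\big)\|p_t\|_2+\big(\|\theta\|_3+\|p\|_3\big)\|p_{tt}\|_1+\|\theta\|_3\|p\|_3\Big]\|p_t\|_2 .$$

The term with $\theta_t$ is covered by (11). Every other term has two factors bounded by $Y$ in $L^2(0,T)$ and one bounded by $Y$ in $L^\infty(0,T)$. Thus $\int_0^T|\mathcal R_1|\lesssim Y^3$.

Since $u_t=\psi_t+\psi$ and $\psi(0)=0$, for $\tau\le T$ we have

$$\Big|\int_0^\tau\mathcal R_2\Big|=\Big|(f_p,\psi)_1(\tau)+\int_0^\tau(f_p-\partial_tf_p,\psi)_1\Big|\lesssim\varepsilon Y.$$

For $\mathcal R_3$, put $Z=\nabla\psi\cdot\nabla(u-\psi/2)$. Using $u_t=\psi_t+\psi$ again, we obtain

$$\nabla u\cdot\nabla u_t=Z_t+\nabla\psi\cdot\nabla(u-\psi).$$

Both $Z$ and the last product have $L^1(\Omega)$ norm $\lesssim Y\|\phi\|_3$, and $Z(0)=0$. Integrating by parts in time and using (11),

$$\Big|\int_0^\tau\mathcal R_3\Big|\lesssim Y^3+Y\int_0^T\big(\|\theta_t\|_{L^\infty}+\|\theta\|_2\big)\|\phi\|_3\,dt\lesssim Y^3.$$

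Now integrate (12) and apply (K) to each eigencomponent of $A^{3/2}p_t$. We get

$$\mathcal E^2+\mathcal D^2\lesssim\varepsilon Y+Y^3.\tag{13}$$

### Step 3. Recovering the remaining dissipation

The function $F$ in (4) satisfies

$$\|F-f_p\|_1\lesssim Y\big(\|p_{tt}\|_1+\|\theta\|_2+\|p_t\|_2\big),$$

so $\|F\|_{L^2V_1}\lesssim\varepsilon+Y^2$. Apply $\mathsf H$ to $\mathcal Lp=\Pi F$. By (7),

$$a_0\phi_{tt}+n_0A\phi=Q:=\mathsf H\Pi F-A(K*\phi_t)-e^{-t}\Pi(a_0p_1+n_0Ap_0).\tag{14}$$

Put $M=\varepsilon+Y^2+\mathcal E+\mathcal D$, $x=\|\phi\|_{L^2V_3}$ and $y=\|\phi_t\|_{L^2V_2}$. Then $\|Q\|_{L^2V_1}\lesssim M$, and (14) gives $\|\phi_{tt}\|_{L^2V_1}\lesssim x+M$.

Testing (14) with $A^2\phi$ gives

$$n_0x^2=a_0y^2-a_0(\phi_t,\phi)_2(T)+\int_0^T(Q,\phi)_2\lesssim y^2+M^2+Mx,$$

so $x\lesssim y+M$. On the other hand, $\phi_t=\chi_t+\chi$ gives

$$y^2=(\phi_t,\chi)_2(T)+\int_0^T(\phi_t-\phi_{tt},\chi)_2\lesssim M^2+(x+y+M)M.$$

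In both displays we used $|(f,f')_2|\le\|f\|_1\|f'\|_3$. Together they imply $x+y\lesssim M$. By (7),

$$\|\phi\|_{L^2V_3}+\|p_t\|_{L^2V_2}+\|p_{tt}\|_{L^2V_1}\lesssim M.\tag{15}$$

### Step 4. Existence

Estimates (9), (13) and (15) give $Y^2\lesssim\varepsilon Y+Y^3$. Hence $Y\le C_1(\varepsilon+Y^2)$ whenever $Y\le Y_0$, where $C_1\ge1$ is independent of $N$ and $T$.

Decrease $Y_0$ so that $C_1Y_0\le1/2$, and choose $\varepsilon_*$ with $2C_1\varepsilon_*<Y_0$. The function $Y(T)$ is continuous and $Y(0^+)\le2\varepsilon$. Therefore $Y(T)\le2C_1\varepsilon$ throughout the interval of existence, and the Galerkin solutions are global.

The approximations of $p$, $p_t$ and $\theta$ are bounded in $L^\infty(0,T;V_2)\cap H^1(0,T;V_1)$ for every $T$. By the Aubin–Lions–Simon lemma, a subsequence converges in $C([0,T];V_{7/4})$, hence uniformly, for every $T$. It also converges weakly or weakly-$*$ in the spaces in (5). The remaining derivatives enter the equations linearly, and convolution with $K$ is bounded on $L^2(0,T)$. So the limit solves (1a), (1b), takes the initial data and satisfies (5). Formula (10), without $\Pi$, holds for the limit. In particular, $\theta_t\in L^1(0,T;L^\infty)$.

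### Step 5. Uniqueness

Let $(p^\dagger,\theta^\dagger)$ be another solution on $[0,T]$, and let $(\bar p,\bar\theta)$ be the difference. In this step, constants may depend on both solutions. Put $e=\|\bar p_t\|^2+\|\bar p\|_1^2+\|\bar\theta\|_1^2$. Subtracting the equations and using $V_1\subset L^4$ gives

$$\begin{aligned}\|m\bar p_{tt}+n(\theta)A\bar p+A(K*\bar p_t)\|&\lesssim(1+\|p^\dagger_{tt}\|_1)\,e^{1/2},\\ \|\bar\theta_t+\kappa A\bar\theta\|&\lesssim e^{1/2}.\end{aligned}$$

Test with $\bar p_t$ and $A\bar\theta$, respectively. The integrated memory term is nonnegative by (K), so

$$e(t)\lesssim\int_0^t\big(1+\|\theta_t\|_{L^\infty}+\|\theta\|_3+\|p_{tt}^\dagger\|_1\big)\,e\,ds.$$

The weight is integrable, and Grönwall's lemma gives $e=0$.

### Step 6. Parts (b) and (c)

We have $p_t\in H^1(\mathbb R_+;V_1)$ and $\theta\in H^1(\mathbb R_+;V_1)\cap L^2(\mathbb R_+;V_3)$. Hence $p_t\to0$ in $V_1$ and $\theta\to0$ in $V_2$.

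Under the extra hypothesis on $K_0$, split the convolution at $\tau\ge1$ and integrate the tail by parts. For $t>\tau$,

$$\|(K*p_t)(t)\|_1\le\big(\beta+\|K_0\|_{L^1(0,\tau)}\big)\sup_{s\ge t-\tau}\|p_t(s)\|_1+3\|K_0'\|_{L^1(\tau,\infty)}\|p\|_{L^\infty V_1}.$$

Letting $t\to\infty$ and then $\tau\to\infty$ shows that $K*p_t\to0$ in $V_1$. Moreover,

$$n_0p+K*p_t=A^{-1}(F-a_0p_{tt})\in L^2(\mathbb R_+;V_3).\tag{16}$$

Thus $\int_t^{t+1}\|p\|_1\to0$. Since $p_t\to0$, it follows that $p\to0$ in $V_1$. Interpolation with (5) completes (b).

The first claim in (c) follows from (16). Under the additional hypotheses, the chain rule and (5) give $G\in H^1(\mathbb R_+;V_1)$. In (10), the first term is then the semigroup applied to an element of $V_1$. The second lies in $L^\infty V_2\cap L^2V_3$ by (8). This proves the claims about $\theta_t$. Finally, $B\theta=G-\theta_t\in L^\infty V_1$. ∎

## 5. Linear theory for the Abel kernel

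In this section $a_0$ and $n_0$ are bounded measurable functions with positive lower bounds. We write $\|\cdot\|_{0\to s}$ for the operator norm from $L^2$ to $V_s$, and $\langle t\rangle=1+t$. Put

$$L(z)=a_0z^2+(n_0+z^\alpha)A:V_2\to L^2,\qquad R_0=A^{-1}n_0^{-1}.$$

**Lemma 2.** *There is $\vartheta\in(\pi/2,3\pi/4]$ such that $R(z)=L(z)^{-1}$ exists on $\Sigma=\{z\ne0:|\arg z|\le\vartheta\}$. On this sector,*

$$\|R(z)\|_{0\to s}\lesssim(1+|z|)^{-2+(2-\alpha)s/2}\qquad(0\le s\le2),\tag{17}$$

$$\|R(z)-R_0\|_{0\to2}\lesssim|z|^\alpha,\qquad \|R(z)-R_0+z^\alpha R_0AR_0\|_{0\to2}\lesssim|z|^{2\alpha}.\tag{18}$$

*Proof.* For $|z|\le r_0$, with $r_0$ small, all claims follow from the Neumann series around $L(0)=n_0A$. For $|z|\ge r_0$, (18) follows from (17).

To prove (17) there, we may assume by conjugation that $\varphi=\arg z\in[0,3\pi/4]$. Uniformly in $x$, the modulus $|n_0+z^\alpha|$ is comparable to $|z|^\alpha$, and $\operatorname{Im}(n_0+z^\alpha)=|z|^\alpha\sin\alpha\varphi$. So there is $\eta\in(0,1)$ with

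$$\eta\varphi\le\arg(n_0+z^\alpha)\le\alpha\varphi .$$

Choose $\vartheta\in(\pi/2,3\pi/4]$ with $2\omega:=(2-\eta)\vartheta<\pi$. For $\varphi\le\vartheta$, the potential $U=a_0z^2/(n_0+z^\alpha)$ has argument in $[0,2\omega]$ and modulus comparable to $|z|^{2-\alpha}$. Therefore

$$\operatorname{Re}\Big[e^{-i\omega}\int_\Omega\big(|\nabla u|^2+U|u|^2\big)\Big]\gtrsim\|\nabla u\|^2+|z|^{2-\alpha}\|u\|^2.$$

By the Lax–Milgram lemma, $A+U$ is invertible and $|z|^{2-\alpha}\|u\|\lesssim\|(A+U)u\|$. It follows that $\|Au\|\lesssim\|(A+U)u\|$ as well. Since $L(z)=(n_0+z^\alpha)(A+U)$, this proves (17) for $s=0$ and $s=2$. Interpolation gives the rest. ∎

Let $\mathcal C_t$ be the upward-oriented boundary of $\Sigma\setminus\{|z|<1/t\}$, and define

$$S(t)=\frac1{2\pi i}\int_{\mathcal C_t}e^{zt}R(z)\,dz .$$

The function $R$ is analytic. By Cauchy's theorem, $S$ is smooth on $(0,\infty)$ with values in the bounded operators $L^2\to V_2$, and $\hat S=R$. We use the identities

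$$\int_{\mathcal C_t}|e^{zt}||z|^\rho|dz|=C_\rho t^{-1-\rho},\qquad \frac1{2\pi i}\int_{\mathcal C_t}e^{zt}z^\rho\,dz=\frac{t^{-1-\rho}}{\Gamma(-\rho)}.$$

The second integral vanishes for $\rho=0,1,2$. Thus (17) and (18) give, for $i=0,1,2$,

$$\|S^{(i)}(t)\|_{0\to s}\lesssim t^{1-i-(2-\alpha)s/2},\tag{19}$$

$$\|S^{(i)}(t)\|_{0\to2}\lesssim t^{-1-i-\alpha},\tag{20}$$

$$\Big\|S(t)-\frac{\alpha\,t^{-1-\alpha}}{\Gamma(1-\alpha)}R_0AR_0\Big\|_{0\to2}\lesssim t^{-1-2\alpha}.\tag{21}$$

In particular, $\|S\|_{0\to2}$ is integrable on $\mathbb R_+$, and $\int_0^\infty S=R_0$.

**Lemma 3.** *Let $p_0\in V_2$, $p_1\in V_{\sigma_*}$ and $F\in L^2_{\rm loc}([0,\infty);L^2)$. For every $T$, the problem $\mathcal Lp=F$, $(p,p_t)(0)=(p_0,p_1)$, has exactly one solution in $\mathcal W_T$, namely*

$$p=p^\circ+S(t)a_0p_1+S*F,\qquad p^\circ(t)=\int_t^\infty S(s)\,n_0Ap_0\,ds.$$

*For $i=0,1,2$ and $j\ge0$,*

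$$N_i(p^\circ;j)\lesssim\langle j\rangle^{-i-\alpha}\|p_0\|_2,\tag{22}$$

$$N_i(p-p^\circ;j)\lesssim\langle j\rangle^{-1-i-\alpha}\|p_1\|_{\sigma_*}+\sum_{l=0}^j\langle j-l\rangle^{-1-i-\alpha}\|F\|_{L^2(I_l;L^2)}.\tag{23}$$

*Proof.* **The source.** First let $F\in L^2(\mathbb R_+;L^2)$ and $u=S*F$. By (17), the operators $(1+|z|^2)R(z)$ and $(1+|z|^\alpha)AR(z)$ are uniformly bounded on $L^2$ for $\operatorname{Re}z>0$. The Paley–Wiener theorem then gives $u\in\mathcal W_T$, $u(0)=u_t(0)=0$, $\mathcal Lu=F$, and

$$\|u_{tt}\|_{L^2L^2}+\|u\|_{L^2V_2}\lesssim\|F\|_{L^2L^2}.$$

By (19), $u_t=S'*F$. Since $(2-\alpha)\sigma<1$, (19) also gives

$$\|S\|_{0\to1+\sigma},\ \|S'\|_{0\to\sigma}\in L^2(0,2),\qquad\|S'\|_{0\to1}\in L^1(0,2).$$

For general $F$, write $F=\sum_lF1_{I_l}$. On $I_j$, the terms with $l>j$ do not contribute. For $l\in\{j-1,j\}$, use the preceding bounds and Young's inequality. For $l\le j-2$, differentiate under the integral and use (20). This gives the sum in (23).

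**The datum $p_0$.** Since $\int_0^\infty S=R_0$, we have $p^\circ=p_0-S*(n_0Ap_0)$. So $\mathcal Lp^\circ=0$, with data $(p_0,0)$. Estimate (22) follows from the first part for $j=0$, and from (20) for $j\ge1$.

**The datum $p_1$.** Put $\Lambda=A^{\sigma_*}$ and $\ell(t)=te^{-t\Lambda}p_1$. Then $A=\Lambda^{2-\alpha}$ and $\hat\ell=(z+\Lambda)^{-2}p_1$. Expansion in eigenfunctions gives, on $\mathbb R_+$,

$$\|\ell\|_{L^2V_{4\sigma_*}\cap L^\infty V_{3\sigma_*}}+\|\ell_t\|_{L^2V_{2\sigma_*}\cap L^\infty V_{\sigma_*}}+\|\ell_{tt}\|_{L^2L^2}\lesssim\|p_1\|_{\sigma_*}.$$

These norms dominate $N_i(\ell;0)$, because $\sigma_*>\sigma>1/2$. Plancherel's theorem and the identity

$$\lambda^{4-2\alpha}\int_{\mathbb R}\frac{|\xi|^{2\alpha}}{(\xi^2+\lambda^2)^2}\,d\xi=C\lambda$$

also give $\|K*\ell_t\|_{L^2V_2}\lesssim\|p_1\|_{\sigma_*}$. Hence $\|\mathcal L\ell\|_{L^2L^2}\lesssim\|p_1\|_{\sigma_*}$.

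The function $\ell-S*\mathcal L\ell$ therefore solves the homogeneous equation with data $(0,p_1)$, and satisfies the required bound for $j=0$. Its Laplace transform is $R(z)a_0p_1$, so it equals $S(t)a_0p_1$. Estimate (20) covers $j\ge1$.

**Uniqueness.** Let $p\in\mathcal W_T$ have zero data and satisfy $\mathcal Lp=0$. Extend $p$ by zero beyond $T$, and put $k_\rho(t)=t^{\rho-1}/\Gamma(\rho)$. Integrating the equation twice shows that

$$Q=a_0p+n_0\,k_2*Ap+k_{2-\alpha}*Ap$$

vanishes on $(0,T)$. Since $\hat Q=z^{-2}L(z)\hat p$, we get $k_2*p=S*Q=0$ on $(0,T)$. Hence $p=0$. ∎

## 6. Proofs of Theorems 2 and 3

### Existence

For a pair $\zeta=(F,\theta)$, put

$$x_j(\zeta)=\|F\|_{L^2(I_j;L^2)}+\|\theta\|_{L^\infty(I_j\times\Omega)},\qquad|\zeta|=\sup_jx_j(\zeta).$$

The pairs with $|\zeta|<\infty$ form a Banach space. Given $\zeta$, let $p$ be the solution from Lemma 3 with source $F$ and data $(p_0,p_1)$. Let $F^\sharp$ and $G$ be the right sides in (4), evaluated at $(p,\theta)$. Define

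$$\Phi(\zeta)=\Big(F^\sharp,\ e^{-tB}\theta_0+\int_0^te^{-(t-s)B}G(s)\,ds\Big).$$

Let $r=3/(3-2\sigma)\in(3/2,2)$. The embeddings $V_{1+\sigma}\subset L^\infty$, $V_\sigma\subset L^{2r}\subset L^3$ and $V_1\subset L^6$ give

$$\|p\|_{L^\infty(I_j\times\Omega)}\lesssim N_0(p;j),\qquad \|p_t^2\|_{L^2(I_j;L^2)}+\|p_t^2\|_{L^\infty(I_j;L^r)}\lesssim N_1(p;j)^2.$$

The singularity in (3) is integrable, because $r>3/2$. Therefore

$$x_j(\Phi\zeta)\lesssim e^{-\mu j}\|\theta_0\|_{L^\infty}+\sum_{l=0}^je^{-\mu(j-l)}(f_l+y_l),\tag{24}$$

where, writing $N_i=N_i(p;l)$ and $x_l=x_l(\zeta)$,

$$y_l=N_0N_2+N_1^2+x_l(x_l+N_0+N_2).$$

Suppose $|\zeta|,|\zeta'|\le\rho$ and $\varepsilon+\rho\le1$. Lemma 3 gives $N_i(p;j)\lesssim\varepsilon+\rho$ and $N_i(p-p';j)\lesssim|\zeta-\zeta'|$. We apply (24), and then the same product estimates to differences, using the Lipschitz continuity of the coefficients. This yields

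$$|\Phi\zeta|\le C\big(\varepsilon+(\varepsilon+\rho)^2\big),\qquad |\Phi\zeta-\Phi\zeta'|\le C(\varepsilon+\rho)\,|\zeta-\zeta'|.$$

Choose $\rho$ small, and then $\varepsilon_*$ much smaller. Then $\Phi$ maps the closed ball of radius $\rho$ into itself, with Lipschitz constant at most $1/2$. Its fixed point satisfies $|\zeta|\le2|\Phi(0)|\lesssim\varepsilon$, and we may assume $|\zeta|\le\rho/2$. This gives a global solution with the stated bound.

### Uniqueness

Let $(p^\dagger,\theta^\dagger)$ be any solution on $[0,T]$, and set $\zeta^\dagger=(\mathcal Lp^\dagger,\theta^\dagger)$. The values of $\Phi\zeta$ up to any time depend only on those of $\zeta$ up to that time. By Lemma 3, $\zeta^\dagger$ is a fixed point of $\Phi$ on $(0,T)$, and its heat source lies in $L^\infty(0,T;L^r)$.

Let $T_1\ge0$ be the largest time such that $\zeta^\dagger=\zeta$ on $(0,T_1)$, and suppose $T_1<T$. On $(T_1,T_1+\tau)$, the $L^2L^2$ norm of the difference of the first components tends to zero with $\tau$. By (3), the temperatures differ there by $O(\tau^{1-3/(2r)})$ in $L^\infty$.

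For small $\tau$, the truncation of $\zeta^\dagger$ to $(0,T_1+\tau)$ therefore lies in the ball of radius $\rho$. The contraction estimate forces $\zeta^\dagger=\zeta$ on that interval, a contradiction. This proves Theorem 2. ∎

### Asymptotics

Let $x_j=x_j(\zeta)$ for the fixed point, let $b_j=\langle j\rangle^{-2-\alpha}$, and let $\star$ denote convolution of sequences. Splitting the sum at $j/2$ shows that

$$\sum_{l=0}^j\langle j-l\rangle^{-s}\langle l\rangle^{-s'}\lesssim\langle j\rangle^{-\min(s,s')}\qquad(s,s'>1).\tag{25}$$

The quantities $x_l$, $N_i(p;l)$ and $N_i(p-p^\circ;l)$ are all $O(\varepsilon)$. Hence, by (22) and (23),

$$y_l\lesssim N_1(p^\circ;l)^2+\varepsilon\big(N_2(p;l)+N_1(p-p^\circ;l)+x_l\big)\lesssim b_l+\varepsilon\,(b\star x)_l.$$

Inserting this into (24) and using (25) gives

$$x_j\le C'b_j+C\varepsilon\,(b\star x)_j,$$

where only $C'$ depends on the decay of the sources. By (25), the finite numbers $M_J=\max_{j\le J}x_j/b_j$ satisfy $M_J\le C'+C\varepsilon M_J$. For small $\varepsilon_*$, it follows that $x_j=O(j^{-2-\alpha})$.

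Now (23) and (25) give

$$\|(p-p^\circ)(t)\|_{1+\sigma}=O(t^{-1-\alpha}),\qquad\|(p-p^\circ)_t(t)\|_\sigma=O(t^{-2-\alpha}).$$

These bounds hold at every time, because $p$ and $p_t$ are continuous in $L^2$. Since $R_0n_0Ap_0=p_0$, estimate (21) gives, in $V_2$,

$$p_t^\circ=-\alpha t^{-1-\alpha}P+O(t^{-1-2\alpha}),\qquad p^\circ=t^{-\alpha}P+O(t^{-2\alpha}).$$

As $\alpha<1$, this proves both pressure expansions.

We also have $\|\theta(t)\|_{L^\infty}^2=O(t^{-4-2\alpha})$. Together with the expansion of $p_t$ and the hypothesis on $f_\theta$, this shows that $t^{2+2\alpha}G(t)\to\alpha^2g_0P^2$ in $L^r$, outside a null set of times. Finally,

$$t^{2+2\alpha}\theta(t)=t^{2+2\alpha}e^{-tB}\theta_0+\int_0^te^{-sB}\,t^{2+2\alpha}G(t-s)\,ds.$$

By (3) and $t\le\langle s\rangle\langle t-s\rangle$, the integrand is bounded in $L^\infty$ by a multiple of the integrable function $s^{-3/(2r)}e^{-\mu s}\langle s\rangle^{2+2\alpha}$. Dominated convergence gives the limit

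$$\alpha^2\int_0^\infty e^{-sB}(g_0P^2)\,ds=\alpha^2B^{-1}(g_0P^2).$$

This proves Theorem 3. ∎

## 7. Proof of Corollary 4

On a $C^2$ domain, $V_{3/2}\subset H^{3/2}\subset W^{1,3}$. Both Theorems 1 and 2 therefore give, uniformly in time,

$$\|p\|_{W^{1,3}}+\|p\|_{L^\infty}+\|\theta\|_{L^\infty}\lesssim\varepsilon .$$

For small $\varepsilon_*$, it follows that $D\xi\cdot\xi\ge\frac34d_0|\xi|^2$ and

$$\Big|\int_\Omega c\,v\cdot\nabla\varphi\Big|\lesssim\big(\|c\|+\varepsilon\|c\|_1\big)\|\varphi\|_1.$$

The form $\int_\Omega(D\nabla c-cv)\cdot\nabla\varphi$ is thus bounded on $V_1$ and satisfies Gårding's inequality, uniformly in time. Lions' theorem for non-autonomous forms gives a unique solution when $f_c\in L^2_{\rm loc}L^2$. The energy estimate extends this to $f_c\in L^1_{\rm loc}L^2$ by density.

If $v$ is continuous at $0$, then $|v(z)-v(0)|\le\eta+C_\eta|z|$ for every $\eta>0$. Also $\int_\Omega c\,v(0)\cdot\nabla c=0$. Choosing first $\eta$ and then $\varepsilon_*$ small gives $|\int_\Omega c\,v\cdot\nabla c|\le\frac14d_0\|c\|_1^2$. Hence

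$$\frac12\frac d{dt}\|c\|^2+\frac{d_0}2\|c\|_1^2\le\|f_c\|\,\|c\|.$$

Poincaré's inequality and integration give both estimates. ∎
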